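\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newcommand{\C}{\mathbb C}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\pp}{\mathbb P}
\newcommand{\OO}{\mathcal O}
\newcommand{\ar}{\operatorname{Area}}

\newtheorem{theorem}{Theorem}
\newtheorem{lem}{Lemma}[section]
\newtheorem{prop}[lem]{Proposition}
\theoremstyle{definition}
\newtheorem{exa}[lem]{Example}
\newtheorem{que}[lem]{Question}
\theoremstyle{remark}
\newtheorem{rmk}[lem]{Remark}

\begin{document}
\title{Total area of spheres in real K3-surfaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The holomorphic symplectic form of a real K3-surface assigns an area to each
component of the real locus. Itenberg and Mikhalkin proved that, in the presence
of a non-contractible polarization of genus $g$, the non-spherical component has
greater area than all but $g-1$ of the spheres taken together.

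We give a short proof of this inequality. It needs no polarization and bounds
the total area of all the spheres. After a hyperk\"ahler rotation, the inequality
compares the poles and the zeros of one anti-invariant meromorphic function.
\end{abstract}

\maketitle

\section{Introduction}
Let $X$ be a {\em real K3-surface}, {\em i.e.}, a compact simply connected complex
surface with a nowhere vanishing holomorphic 2-form $\Omega$ and an
anti-holomorphic involution $\sigma$. The points fixed by $\sigma$ form a closed
orientable surface $\R X$. Either $\R X$ is a pair of tori, or at most one of its
components has positive genus, see \cite{Nik,DIK}.

We normalize $\Omega=\alpha+i\beta$ by the condition $\sigma^*\Omega=\bar\Omega$,
so that $\sigma^*\alpha=\alpha$ and $\sigma^*\beta=-\beta$. The restriction of
$\alpha$ to $\R X$ has no zeros, and the {\em area} of a component
$K\subset\R X$ is
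\[
\ar(K)=\Big|\int_K\alpha\Big|.
\]
Ratios of areas do not depend on the remaining freedom in $\Omega$.

A smooth connected $\sigma$-invariant curve $C\subset X$ of genus $g>0$ moves in
a linear system $|C|\approx\pp^g$, called a {\em polarization of genus $g$}.
Following \cite{IM}, we call it {\em non-contractible} if $\R C=C\cap\R X$
represents a non-zero class in $H_1(\R X;\Z_2)$.

\begin{theorem}[Itenberg and Mikhalkin \cite{IM}]\label{IMthm}
Let $X$ be a real K3-surface with a non-contractible polarization of genus $g>0$.
Let $\R X$ consist of a non-spherical component $N$ and spheres
$S_1,\dots,S_{a-1}$, numbered in any order, where $a-1\ge g$. Then
\[
\ar(N)>\sum_{j=1}^{a-g}\ar(S_j).
\]
\end{theorem}

The only earlier proof known to us is that of \cite[Sections 3--6]{IM}. It
introduces simple Harnack curves in $X$, classifies the singularities of their
degenerations, and deforms these curves with prescribed periods. We obtain
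Theorem \ref{IMthm} from the following stronger statement, whose proof uses none
of this theory.

\begin{theorem}\label{main}
Let $X$ be any real K3-surface, projective or not. If $N\subset\R X$ is a
component of positive genus and $S_1,\dots,S_k$ are the spherical components of
$\R X$, then
\[
\ar(N)>\sum_{j=1}^{k}\ar(S_j).
\]
\end{theorem}

Section \ref{s-rot} recalls a standard change of complex structure, and Section
\ref{s-proof} proves both theorems. The remaining sections are complements.
Section \ref{s-fubini} gives an independent proof of Theorem \ref{IMthm} that
avoids the Calabi--Yau theorem, and Section \ref{s-sharp} shows that Theorem
\ref{main} is sharp.

\section{The real locus as a holomorphic curve}\label{s-rot}
The next lemma is known as {\em Donaldson's trick}, see \cite{Don,DIK}. We recall
how it follows from three general facts.
\begin{enumerate}
\item Every K3-surface has a K\"ahler form \cite{Siu}.
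\item If $\omega_0$ is a K\"ahler form on a compact complex surface and $\mu$ is a
positive volume form with $\int\mu=\int\omega_0^2$, then exactly one K\"ahler form
$\omega$ cohomologous to $\omega_0$ satisfies $\omega^2=\mu$ (the Calabi--Yau
theorem \cite{Yau}).
\item Let $\Theta$ be a closed complex 2-form on a 4-manifold, with $\Theta^2=0$
and $\Theta\wedge\bar\Theta$ nowhere zero. Then $\ker\Theta$ is the bundle of
$(0,1)$-vectors of a complex structure, for which $\Theta$ is holomorphic. (The
kernel of a closed form of constant rank is involutive, so this is a case of the
Newlander--Nirenberg theorem.)
\end{enumerate}

\begin{lem}\label{rot}
The smooth manifold $X$ carries another structure $X'$ of a K3-surface, for which
$\sigma$ is holomorphic and $\alpha$ is a K\"ahler form.
\end{lem}

\begin{proof}
The operation $\omega\mapsto-\sigma^*\omega$ takes K\"ahler forms on $X$ to
K\"ahler forms. Averaging and rescaling, we get from (1) a K\"ahler form $\omega_0$
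with $\sigma^*\omega_0=-\omega_0$ and $\int\omega_0^2=\int\alpha^2$. Let $\omega$
be given by (2) for $\mu=\alpha^2$. By uniqueness, $\sigma^*\omega=-\omega$.
Since $\Omega^2=0$ and $\Omega\wedge\omega=0$, the forms $\alpha,\beta,\omega$ have
equal squares and zero pairwise products. Thus, (3) applies to
$\Theta=\beta+i\omega$ and defines a K3-surface $X'$.

We have $\sigma^*\Theta=-\Theta$, so $\sigma$ preserves $\ker\Theta$ and is
holomorphic on $X'$. The closed real form $\alpha$ has type $(1,1)$ on $X'$ because
$\alpha\wedge\Theta=0$, and it is definite because
$2\alpha^2=\Theta\wedge\bar\Theta$. If it is negative, we replace $\Theta$ with
$\bar\Theta$.
\end{proof}

A holomorphic involution can be linearized near a fixed point. As $\R X$ has real
dimension 2, near each of its points there are holomorphic coordinates on $X'$
such that
\begin{equation}\label{local}
\sigma(z,w)=(z,-w),\qquad \R X=\{w=0\}.
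\end{equation}
In particular, the components $K$ of $\R X$ are disjoint smooth holomorphic curves
in $X'$. With their complex orientations, $\ar(K)=\int_K\alpha$.

\section{Proof of Theorems \ref{IMthm} and \ref{main}}\label{s-proof}
Let $N,S_1,\dots,S_k$ be as in Theorem \ref{main}.

\begin{prop}\label{odd}
In $X'$, the curve $N$ is linearly equivalent to $S_1+\dots+S_k+D$ for some
divisor $D\ge0$.
\end{prop}

\begin{proof}
Denote by $b\ge1$ the genus of $N$. We have $N.N=2b-2$ by adjunction, and
$h^2(\OO(N))=h^0(\OO(-N))=0$ by Serre duality. The Riemann--Roch formula gives
\[
h^0(\OO(N))\ge 2+\tfrac12\,N.N=b+1\ge2.
\]
Hence, there is a non-constant meromorphic function $f$ on $X'$ whose divisor of
poles is $N$. Put
\[
h=f-f\circ\sigma.
\]
This function is holomorphic outside $N$. In the coordinates \eqref{local} near
a point of $N$, the polar part of $f$ is $c(z)/w$ with $c\not\equiv0$, so the polar
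part of $h$ is $2c(z)/w$. Thus, $h\not\equiv0$, and its divisor of poles is $N$.
On the other hand, $h$ vanishes at every fixed point of $\sigma$ outside $N$.
So its divisor of zeros contains $S_1+\dots+S_k$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
We may assume that $k\ge1$. Linearly equivalent divisors are homologous, so
\[
\ar(N)=\sum_{j=1}^k\ar(S_j)+\int_D\alpha.
\]
The components of $\R X$ are disjoint, so $D.S_1=-S_1.S_1=2$ and $D\ne0$. As
$\alpha$ is a K\"ahler form on $X'$, we get $\int_D\alpha>0$.
\end{proof}

Theorem \ref{IMthm} follows, since there $k=a-1\ge a-g$. \qed

\begin{rmk}
The closest earlier argument is \cite[Proposition 2.4]{IM}. The idea of comparing
areas by Donaldson's trick comes from there, and is attributed in
\cite[Remark 2.3]{IM} to the referee of that paper. In that argument a curve of
$|N|\approx\pp^b$ is passed through one point of each chosen sphere, which limits
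the number of spheres to $b$. For a torus this gives one sphere, while $\R X$ may
have nine. Our addition is to replace these point conditions by
anti-invariance, which produces a curve containing all the spheres at once.

We claim no novelty for Proposition \ref{odd} as a fact about holomorphic
involutions. If $\R X=N\cup\bigcup S_j$, then $N-\sum S_j$ is the pull-back of the
adjoint class of the image of $N$ in the rational surface $X'/\sigma$. Such
quotients are studied in detail in \cite{AN,Zh}.
\end{rmk}

\section{Area inequalities from Fubini's theorem}\label{s-fubini}
Here we prove Theorem \ref{IMthm} again, keeping the complex structure of $X$.
From \cite{IM} we borrow the curves of $|C|$ that meet $g$ spheres, and the
homological relation among their real components. We integrate over all these
curves, so the singular ones have measure zero and can be ignored.

Fix a real basis $s_0,\dots,s_g$ of $H^0(X,\OO(C))$. For $t\in\C^g$ put
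$C_t=\{s_0+\sum t_ms_m=0\}$, and let $B\subset\R^g$ be the set of real $t$ for which
$C_t$ is smooth. For $t\in B$ the curve $C_t$ is connected and has genus $g$. The
Poincar\'e residues
\[
\eta_m=\operatorname{Res}_{C_t}\frac{s_m\,\Omega}{s_0+t_1s_1+\dots+t_gs_g},
\qquad m=1,\dots,g,
\]
are linearly independent real holomorphic 1-forms on $C_t$. They define a $g$-form
$\theta_t=\det(\eta_m(x_i))$ on $(C_t)^g$. For components $K_1,\dots,K_g$ of
$\R X$, denote by $v_t(K_1,\dots,K_g)$ the integral of $|\theta_t|$ over
$\prod_i(C_t\cap K_i)$.

\begin{lem}\label{fubini}
We have $\displaystyle\prod_{i=1}^g\ar(K_i)=\int_Bv_t(K_1,\dots,K_g)\,dt$.
\end{lem}

\begin{proof}
Consider the $2g$-dimensional manifold
\[
Z=\{(t,x_1,\dots,x_g)\ |\ t\in B,\ x_i\in C_t\cap K_i\}
\]
and its projection $p:Z\to\prod K_i$. Near $x_i$, let $F=F_0+\sum t_mF_m$ be the
local equation of $C_t$. Choose real coordinates $z,w$ with $F_w\neq0$, and write
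$\Omega=\varphi\,dz\wedge dw$. Then $\eta_m=\varphi F_m\,dz/F_w$, up to a common
sign. On $Z$ we have $F_z\,dz+F_w\,dw+\sum F_m\,dt_m=0$, whence
$\Omega(x_i)=\pm\sum_m\eta_m(x_i)\wedge dt_m$. Multiplying over $i$, we see that
$p$ pulls the product of the area forms back to
$\pm\theta_t\wedge dt_1\wedge\dots\wedge dt_g$. By the change of variables formula
and Fubini's theorem, it remains to check that almost every point has exactly one
preimage under $p$.

Let $\Delta\subset|C|$ be the union of the discriminant and of the hyperplane
complementary to the chart $t\in\C^g$. The $g$-tuples lying on a curve from $\Delta$
form an analytic subset $W\subset X^g$ of dimension at most $(g-1)+g<2g$. Hence,
$W$ meets $\prod K_i$ in a set of measure zero. The curves through a real $g$-tuple
outside $W$ form a non-empty projective subspace of $|C|$, defined over $\R$ and
disjoint from $\Delta$. Since $\Delta$ contains a hyperplane, this subspace is a
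single curve $C_t$, and $t\in B$.
\end{proof}

\begin{lem}\label{minors}
If $t\in B$ and $\R C_t$ has $g+1$ components, then the integral of $|\theta_t|$
over the product of any $g$ of them is the same.
\end{lem}

\begin{proof}
A non-zero real holomorphic 1-form on $C_t$ has $2g-2$ zeros, and an even number of
them on each real component (counting multiplicities). So it cannot have zeros on
$g$ distinct components. Thus, $\theta_t$ vanishes nowhere on the product of $g$
distinct components. The integrals in question are therefore the absolute values
of the maximal minors of the $(g+1)\times g$ matrix $\big(\int_{L_i}\eta_m\big)$,
where $L_0,\dots,L_g$ are the components of $\R C_t$.

These $g+1$ circles divide the genus $g$ surface $C_t$ into two conjugate halves.
Orient them as the boundary of one half. Then the rows of the matrix add up to
zero, so its maximal minors agree up to sign.
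\end{proof}

\begin{proof}[Second proof of Theorem \ref{IMthm}]
Let $T=(S_{a-g+1},\dots,S_{a-1})$ be the list of the last $g-1$ spheres. We claim
that for every $t\in B$
\[
v_t(N,T)\ge\sum_{j=1}^{a-g}v_t(S_j,T).
\]
Indeed, suppose that $v_t(S_j,T)\ne0$. Then $C_t$ meets $S_j$ and each sphere of
$T$. It also meets $N$, because $[\R C_t]=[\R C]\ne0$. By Harnack's inequality,
$\R C_t$ has at most $g+1$ components. So it has one on each of these $g+1$ surfaces
and none elsewhere. The other summands vanish, and Lemma \ref{minors} gives
$v_t(N,T)=v_t(S_j,T)$. This proves the claim. Integrating it by Lemma \ref{fubini}
and cancelling the areas of the spheres of $T$, we get
\begin{equation}\label{weak}
\ar(N)\ge\sum_{j=1}^{a-g}\ar(S_j).
\end{equation}

To exclude equality, we deform $X$ so that only $S_1$ grows. By the local Torelli
theorem, the period map identifies the base of the universal deformation of $X$
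with a neighbourhood of $[\Omega]$ in the quadric
$\{x.x=0\}\subset\pp H^2(X;\C)$. The bundle $\OO(C)$ extends over the locus
$x.[C]=0$. For both facts, see \cite[Chapter 6]{Huy}. By universality, $\sigma$
extends to an anti-holomorphic involution of the family, acting on the base by
$x\mapsto\overline{\sigma^*x}$.

Orient $\R X$ by $\alpha$ and identify homology with cohomology. The classes
$[\alpha]$ and $[S_1]$ are $\sigma$-invariant, so they are orthogonal to the
anti-invariant classes $[\beta]$ and $[C]$. For small $\varepsilon\ge0$ put
\[
x_\varepsilon=[\alpha]-\varepsilon[S_1]+i\lambda_\varepsilon[\beta],
\]
where $\lambda_\varepsilon>0$ is determined by $x_\varepsilon.x_\varepsilon=0$. This
is the class of the normalized 2-form of a real K3-surface $X_\varepsilon$ to which
$\OO(C)$ extends. Since $H^1(X,\OO(C))=0$, the sections extend too, so $C$ deforms to
a smooth real curve in $X_\varepsilon$. The topology of the pair $(\R X,\R C)$ does
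not change, and thus \eqref{weak} holds for $X_\varepsilon$. But $[S_1].[S_1]=-2$, so
the area of $S_1$ has grown by $2\varepsilon$, while the other areas are unchanged.
Hence, \eqref{weak} is strict for $X$.
\end{proof}

\begin{rmk}
The map sending $g$ points to the curve of $|C|$ through them induces a birational
model of the Beauville--Mukai integrable system \cite{Be}. Lemma \ref{minors}
reflects the classical fact that the real components of a Jacobian are translates
of each other.
\end{rmk}

\section{Sharpness and a further question}\label{s-sharp}
The classical perturbation of a double cubic shows that the right-hand side in
Theorem \ref{main} cannot be multiplied by any constant greater than 1.

\begin{exa}
Let $E=\{P=0\}\subset\pp^2$ be a smooth real cubic with an oval $O$ and a one-sided
component $J$. Let $R$ be a product of three real linear forms with nine distinct
zeros on $J$, and put $Q=R^2-\delta(x_0^2+x_1^2+x_2^2)^3$. For small $\delta>0$, the
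form $Q$ has 18 simple zeros on $J$, and it is negative on $\R E$ only along nine
short arcs of $J$. Consider the surfaces
\[
Y_\tau=\{P=\tau u,\ u^2+v^2=Q\}\subset\pp(1,1,1,3,3),\qquad\tau\in\R,
\]
with the residue 2-forms defined by these equations. For small $\tau\ne0$ the
sextic $P^2=\tau^2Q$ is smooth by Bertini's theorem, and $Y_\tau$ is the K3-surface
doubly covering $\pp^2$ with this branch curve.

The real locus $\R Y_0$ is compact and cut out transversally, so the real components
and their areas vary continuously near $\tau=0$. It consists of a torus over $O$ and
nine spheres over the long arcs of $J$. The part of $\R Y_0$ over an arc $\gamma$ on
which $Q>0$ has area $\pi\int_\gamma|\eta|$, where $\eta$ is the residue 1-form of
$E$. Since $O$ and $J$ are homologous in $E$, we have $\int_O|\eta|=\int_J|\eta|$.
Letting $\tau\to0$ and then $\delta\to0$, we see that the ratio of the area of the
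torus to the total area of the nine spheres tends to 1.
\end{exa}

\begin{que}
What is the infimum of $\ar(N)/\sum_j\ar(S_j)$ for each topological type of $\R X$
with at least one sphere and with $N$ of genus $b\ge2$?
\end{que}

\end{document}
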